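\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{The Sharp H\"older Exponent of Loewner Slits\\ for Small and for Nearly Critical Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. Lind showed that a driving term with Lip$(\frac12)$ norm $\sigma<4$
generates a quasislit. S. Rohde and F. Viklund conjectured that the optimal
H\"older exponent of this slit, in the capacity parametrization and away from
time zero, is $1-\sigma^2/16$. We prove the conjecture for $\sigma\le 3/2$, for
$3.995\le\sigma<4$, and for monotone driving terms of any norm below 4. In the
remaining cases we obtain at least one eighth of the conjectured exponent.
\end{abstract}

\subsection*{Introduction}

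Loewner's differential equation \cite{Lo} encodes a growing slit by a single
real function, the driving term. It was devised for coefficient problems in the
theory of univalent functions, and it found a second life when O. Schramm
\cite{Sch} took the driving term to be a Brownian motion. The resulting random
curves, called SLE, have been studied in great detail. In particular, their
optimal H\"older exponent is known \cite{L2,JVL}.

The deterministic class with the same scaling as Brownian motion is
Lip$(\frac12)$. D. Marshall and S. Rohde \cite{MR} proved that small elements of
this class generate quasislits, and J. Lind \cite{L} found the precise meaning
of ``small'': the norm should be less than 4. This paper sharpens the conclusion
of her theorem by measuring the regularity of the slit in terms of the norm.

The next section recalls the Loewner equation, and the one after it contains our
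main result, Theorem \ref{main}, and a discussion of earlier work. The fourth
section begins with the extremal example and then studies a solution while it
stays on one side of the driving term. This is enough for norms near 4. The
fifth section has the lemmas needed for small norms, where we must follow the
solution as it changes sides. The proofs of the theorems are completed in the
last section.

\subsection*{The Loewner equation in the halfplane}

For a continuous function $\lambda:[0,T]\to\mathbb{R}$ and $z\in\mathbb{H}$,
consider
\begin{equation}\label{forward}
\frac{\partial}{\partial t}g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z.
\end{equation}
The points whose solution survives past time $t$ form a domain $G_t$, which
$g_t$ maps conformally onto $\mathbb{H}$. We say that $\lambda$ generates the
slit $\gamma$ if $G_t=\mathbb{H}\setminus\gamma[0,t]$ for all $t$, where
$\gamma$ is a simple curve with $\gamma(0)=\lambda(0)$ and
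$\gamma(0,T]\subset\mathbb{H}$. In this case
$$\gamma(t)=\lim_{y\searrow0}g_t^{-1}(\lambda(t)+iy),$$
and $\gamma$ is said to be parametrized by capacity. A quasislit is the image of
$[0,i]$ under a quasiconformal self-map of $\mathbb{H}$ that fixes $\infty$. We
write $\norm{\lambda}_{\frac12}$ for the supremum of
$\abs{\lambda(t)-\lambda(s)}/\abs{t-s}^{1/2}$.

We will mostly work with the backward equation
\begin{equation}\label{backward}
\frac{\partial}{\partial s}f_s(z)=\frac{-2}{f_s(z)-\xi(s)},\qquad f_0(z)=z.
\end{equation}
If $t$ is fixed and $\xi(s)=\lambda(t-s)$, then $f_s=g_{t-s}\circ g_t^{-1}$ for
$0\le s\le t$. In particular $f_t=g_t^{-1}$.

\subsection*{Some results}

Our starting point is the main theorem of \cite{L}.

\begin{thm}[Lind]\label{lind}
If $\norm{\lambda}_{\frac12}<4$, then $\lambda$ generates a quasislit.
\end{thm}

Suppose that $\norm{\lambda}_{\frac12}\le\sigma<4$. S. Rohde, H. Tran and
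M. Zinsmeister \cite{RTZ} showed that the slit is H\"older continuous, with an
exponent depending only on $\sigma$. Time zero is exceptional, since even the
vertical slit $2i\sqrt t$ has exponent $\frac12$ there, so one asks for the best
exponent on the intervals $[\epsilon,T]$. The best estimates known to us are due
to L. Schoug, A. Shekhar and F. Viklund \cite{SSV}. They obtain every exponent
below $1-\pi^2\sigma^2/64$ when $\sigma<8/\pi$. For general $\sigma<4$ they give
an explicit exponent, which is exponentially small in $1/(4-\sigma)$. They also
note that the spiral generated by $\sigma\sqrt{1-t}$ has exponent
$1-\sigma^2/16$, and they record the conjecture of Rohde and Viklund that this
value is optimal. We prove the following.

\begin{thm}\label{main}
Let $0<\sigma<4$ and $\norm{\lambda}_{\frac12}\le\sigma$. Set
$$\alpha=1-\frac{\sigma^2}{16}$$
if $\sigma\le\frac32$, or $\sigma\ge3.995$, or $\lambda$ is monotone. In all
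other cases set
$$\alpha=\max\left\{1-\frac{\sigma^2}{8},\
\frac18\left(1-\frac{\sigma^2}{16}\right)\right\}.$$
Then the quasislit generated by $\lambda$ satisfies
\begin{equation}\label{holder}
\abs{\gamma(t)-\gamma(s)}\le C\sqrt t\left(\frac{t-s}{t}\right)^{\alpha},
\qquad 0\le s<t\le T,
\end{equation}
where $C$ depends only on $\sigma$. For no $\sigma$ can $\alpha$ be taken larger
than $1-\sigma^2/16$, even for monotone $\lambda$.
\end{thm}

Thus $\gamma$ is H\"older continuous with exponent $\alpha$ on $[\epsilon,T]$,
and with exponent $\min\{\alpha,\frac12\}$ on $[0,T]$. The optimal exponent is
now known exactly at both ends of Lind's range, and it vanishes linearly at her
constant 4. We have not settled the conjecture for non-monotone driving terms
with $\frac32<\sigma<3.995$. There the theorem only determines the optimal
exponent within a factor of 8.

As in \cite{JVL,RTZ,SSV}, the regularity of the slit comes from a derivative
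estimate for the backward equation.

\begin{thm}\label{deriv}
Let $\norm{\xi}_{\frac12}\le\sigma<4$, and define $\alpha$ as in Theorem
\ref{main}, with $\xi$ in place of $\lambda$. There is $C=C(\sigma)$ so that
$$\abs{f_t'(\xi(0)+iy_0)}\le C\left(\frac{y_0}{\sqrt t}\right)^{2\alpha-1}
\qquad\text{for }0<y_0\le\sqrt t.$$
\end{thm}

\subsection*{When the solution stays on one side of the singularity}

From now on,
$$k=\frac{\sigma}{4},\qquad \beta=1-k^2.$$
We first look at the spiral, which is studied in \cite{KNK,LMR}. Let
$\lambda(t)=\sigma\sqrt{1-t}$ and $\zeta=k+i\sqrt\beta$. Since $\abs{\zeta}=1$,
the function $g_t(2\zeta)=2\zeta\sqrt{1-t}$ solves \eqref{forward}. It meets
$\lambda$ at time 1, and so $\gamma(1)=2\zeta$. Differentiating \eqref{forward}
in $z$ gives $\abs{g_t'(2\zeta)}=(1-t)^{k^2-1/2}$. By the Koebe one-quarter
theorem,
\begin{equation}\label{spiral}
\abs{\gamma(1)-\gamma(t)}\ge
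\frac{\operatorname{Im}g_t(2\zeta)}{2\abs{g_t'(2\zeta)}}
=\sqrt\beta\,(1-t)^{\beta}.
\end{equation}
This proves the last sentence of Theorem \ref{main}.

Now let $\norm{\xi}_{\frac12}\le\sigma$, fix $y_0>0$, and write
$f_s(\xi(0)+iy_0)=x+iy$. Since $y$ is strictly increasing in $s$, we may use
$v=\log(y/y_0)$ as the time variable. We regard all quantities, including $\xi$,
as functions of $v$, and a dot will denote $d/dv$. Put
$$\tau=y_0^2+4s,\qquad p=\frac{\xi-x}{y},\qquad P=1+p^2,\qquad
R=\frac{\tau}{y^2}.$$
Equation \eqref{backward} gives
\begin{equation}\label{flow}
\dot x=py,\qquad \dot\tau=2Py^2,\qquad \dot R=2(P-R),\qquad
\frac{d}{dv}\log\abs{f_s'}=1-\frac2P,
\end{equation}
where $f_s'$ is evaluated at $\xi(0)+iy_0$. The hypothesis on $\xi$ becomes
\begin{equation}\label{lip}
\abs{\xi(v)-\xi(w)}\le2k\sqrt{\abs{\tau(v)-\tau(w)}}.
\end{equation}
Note that $p(0)=0$ and $R(0)=1$, so that $1\le R\le\sup P$. Our goal is the
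estimate
\begin{equation}\label{goal}
\int_0^v\left(\alpha-\frac1P\right)\le C(\sigma)\qquad\text{for all }v.
\end{equation}
For the spiral, $1/P$ is identically $\beta$ along the backward solution
$2\zeta\sqrt s$. The exponents in \cite{SSV} come from pointwise bounds on $P$.
As is suggested there, we will estimate the integral instead.

Call an interval $[v_0,v_2]$ an \emph{excursion} if $p(v_0)=0$ and $p$ does not
change sign on it. Every interval $[0,v]$ is the union of countably many
non-overlapping excursions and a set on which $p=0$. On that set the integrand
in \eqref{goal} is negative. Replacing $\xi$ by $-\xi$ reverses the sign of $p$
and does not affect $y$ or $\tau$, so in studying one excursion we will assume
that $p\ge0$.

On an excursion, define
$$\rho=\sqrt{\tau-\tau(v_0)},\qquad b=\frac{x(v_0)+2k\rho-x}{y}.$$
Since $x$ is nondecreasing and $\xi(v_0)=x(v_0)$, inequality \eqref{lip} gives
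$0\le p\le b\le2k\rho/y$. Also $b(v_0)=0$ and $\dot b=2kPy/\rho-p-b$. Therefore
\begin{equation}\label{b1}
\frac{d}{dv}b^2\le8k^2P-2b(p+b).
\end{equation}
The right side is convex in $p\in[0,b]$, and checking the two endpoints gives
\begin{equation}\label{b2}
\frac{d}{dv}b^2\le8k^2+\max\{-2,\,8k^2-4\}\,b^2.
\end{equation}

\begin{lem}\label{apriori}
Suppose that $k^2<\frac12$. Then the following hold for all $v$.
\begin{enumerate}
\item[(a)] $p^2\le\max\{4k^2,\ 2k^2/(1-2k^2)\}$. In particular
$\abs{p}\le2k$ if $k^2\le\frac14$.
\item[(b)] $\int_0^v(1-2k^2-1/P)\le0$.
\item[(c)] If $k^2<\frac14$, then $R\le1/(1-2k^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{b2}, because $b(v_0)=0$ and $p\le b$.

For (b), let $\alpha=1-2k^2$. The right side of \eqref{b1} is at most
$8k^2P-4p^2=4(1-\alpha P)$. Hence $\alpha P-1$ has nonpositive integral over
every excursion. It remains to note that $\alpha-1/P\le\alpha(\alpha P-1)$.

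For (c), let $\Lambda=1/(1-4k^2)$, and put $W=R+\Lambda b^2$ on an excursion.
By \eqref{flow} and \eqref{b1},
$$\dot W\le2(P-R)+\Lambda(8k^2P-2p^2-2b^2)=2(\Lambda-W).$$
Initially $W=R\le1+4k^2\le\Lambda$ by (a), and so $W\le\Lambda$ throughout.
Whenever $\dot R>0$, we have $b^2\ge p^2>R-1$. Then $R+\Lambda(R-1)<\Lambda$,
which says that $R<1/(1-2k^2)$. Since $R(0)=1$, this proves (c).
\end{proof}

The next lemma weighs two effects against each other. At the beginning of an
excursion $P$ is close to 1, and the integral in \eqref{goal} loses a definite
amount. Afterwards it can regain only a bounded amount, which is small when
$\sigma$ is close to 4. The loss is measured by the decreasing function
$$c(\alpha)=\frac14\int_1^{1/\alpha}\frac{1/Q-\alpha}{Q+1}\,dQ
=\frac14\left(\log\frac{2}{1+\alpha}-\alpha\log\frac{1+\alpha}{2\alpha}\right).$$

\begin{lem}\label{excursion}
Let $0<\alpha\le\beta$. For every excursion $[v_0,v_2]$,
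$$\int_{v_0}^{v_2}\left(\alpha-\frac1P\right)\le
\max\left\{0,\ \frac{\pi k\alpha}{\sqrt\beta}+(1-2k)\alpha
-\frac{c(\alpha)}{k^2}\right\}.$$
\end{lem}

\begin{proof}
We may assume that $P$ reaches the value $1/\alpha$. Let $v_1$ be the first time
it does so.

Put $Q=1+b^2\ge P$. Then $Q(v_0)=1$, and $Q$ first reaches $1/\alpha$ at some
time $w\le v_1$. From \eqref{b2} we have $\dot Q\le4k^2(Q+1)$. So
\begin{equation}\label{loss}
\int_{v_0}^{v_1}\left(\frac1P-\alpha\right)\ge
\int_{v_0}^{w}\left(\frac1Q-\alpha\right)\frac{\dot Q}{4k^2(Q+1)}
=\frac{c(\alpha)}{k^2}.
\end{equation}

On $[v_1,v_2]$ we rescale by $\rho$, in the manner of \cite{LMR}. Let
$$X=\frac{x-x(v_0)}{\rho},\qquad Y=\frac y\rho,\qquad d=pY,\qquad
r=PY^2=d^2+Y^2.$$
Then $X\ge0$ and $0\le d\le2k-X$. Also $\dot X=d-Xr$ and $\dot Y=Y(1-r)$. Define
$$m(X)=\frac{\alpha}{1-X(2k-X)},\qquad
\phi(X)=\int_X^{2k}(2k-u)m(u)\,du,\qquad
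\psi(Y)=\frac{Y^2}{2}-\alpha\log Y.$$
Note that $m\le\alpha/\beta\le1$ and $\alpha+X(2k-X)m=m$. Using $1/P=Y^2/r$ and
$r+1/r\ge2$, we find
\begin{align*}
\alpha-\frac1P+\frac{d}{dv}\bigl(\phi(X)+\psi(Y)\bigr)
&=rm-(2k-X)md+Y^2\left(1-r-\frac1r\right)\\
&\le(d^2+Y^2)m-d^2m-Y^2\le0.
\end{align*}
It remains to see how much $\phi+\psi$ can decrease. First,
$$0\le\phi(X)\le\phi(0)
=\frac{2k\alpha}{\sqrt\beta}\left(\frac\pi2-\arcsin\sqrt\beta\right)
\le\frac{\pi k\alpha}{\sqrt\beta}-2k\alpha.$$
Next, $\psi$ has its minimum at $\sqrt\alpha$. At time $v_1$ we have
$Y^2\ge\alpha$, since $P\le1/\alpha$ on $[v_0,v_1]$ implies that
$\rho^2\le y^2/\alpha$. We also have $Y^2\le4\alpha$ at that time, since
$p^2=(1-\alpha)/\alpha\ge k^2/\alpha$ and $pY\le2k$. So $\psi$ can decrease by at
most $\psi(2\sqrt\alpha)-\psi(\sqrt\alpha)=(\frac32-\log2)\alpha<\alpha$. Thus
$$\int_{v_1}^{v_2}\left(\alpha-\frac1P\right)\le
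\frac{\pi k\alpha}{\sqrt\beta}+(1-2k)\alpha,$$
and together with \eqref{loss} this proves the lemma.
\end{proof}

\begin{cor}\label{most}
Estimate \eqref{goal} holds with $\alpha=\beta$ if $\xi$ is monotone or if
$\sigma\ge3.995$. It holds with $\alpha=\max\{1-2k^2,\beta/8\}$ for every
$\sigma<4$.
\end{cor}

\begin{proof}
Suppose that $\xi$ is nondecreasing. Then $p$ can never become negative, since
$x$ decreases while $p<0$. So $[0,v]$ is a single excursion and Lemma
\ref{excursion} applies. The case of nonincreasing $\xi$ is symmetric.

If $k\ge\frac12$, then Lemma \ref{excursion} shows that no excursion makes a
positive contribution to \eqref{goal}, provided that
\begin{equation}\label{test}
\frac{\pi k^3\alpha}{\sqrt\beta}\le c(\alpha).
\end{equation}
When $\sigma\ge3.995$ we have $\beta<1/400$. Then \eqref{test} holds with
$\alpha=\beta$, because $\pi/20<0.16<c(1/400)$.

If $k^2\le7/15$, then $1-2k^2\ge\beta/8$, and we use Lemma \ref{apriori}(b).
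Otherwise take $\alpha=\beta/8$. The left side of \eqref{test} is then
$\frac\pi8k^3\sqrt{1-k^2}$, which increases up to its maximum at $k^2=\frac34$.
For $7/15\le k^2\le5/9$ it is less than $0.109$, while
$c(\alpha)\ge c(1/15)>0.122$. For $k^2\ge5/9$ it is less than $0.1276$, while
$c(\alpha)\ge c(1/18)>0.128$.
\end{proof}

\subsection*{When the solution crosses the singularity}

Throughout this section we assume that $k^2\le\frac17$, which includes
$\sigma\le\frac32$. Lemma \ref{excursion} is now too weak, and we must carry
information from one excursion to the next. The idea is that the driving term
can rise quickly in the future only if it has not risen much in the past. We
record the past in the function
$$a(n)=a(n,v)=\min_{0\le w\le v}\left(\frac{\xi(w)-x(v)}{y(v)}
+n\,\frac{\tau(v)-\tau(w)}{y(v)^2}\right),\qquad n\ge0.$$
If $\xi$ is graphed against $\tau$, then $x+y\,a(n)$ is the present height of the
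highest line of slope $n/y$ that lies below the graph so far. The function $a$
is jointly continuous, and it is concave in $n$. By \eqref{lip},
\begin{equation}\label{abounds}
p-\frac{k^2}{n}\le p-\max_{0\le u\le R}\bigl(2k\sqrt u-nu\bigr)\le a(n)\le p.
\end{equation}
We write $D^+$ for the upper right Dini derivative in $v$. The following lemma
uses the standard envelope argument for differentiating a maximum.

\begin{lem}\label{envelope}
Let $\Phi:[0,\frac12]\to(-\infty,\infty]$ be continuous and not identically
infinite, and let
$$M(v)=\max_{0\le n\le1/2}\left(\int_0^na(m,v)\,dm-\Phi(n)\right).$$
Then $M$ is continuous, and for each $v$ there is a maximizer $n$ with
$$D^+M\le n\bigl(nP-p-a(n)\bigr).$$
\end{lem}

\begin{proof}
Continuity follows from that of $a$. Let
$\ell(l,v)=\min_{w\le v}\{\xi(w)+l(\tau(v)-\tau(w))\}$, so that
$$\int_0^na(m,v)\,dm=\int_0^{n/y}\bigl(\ell(l,v)-x\bigr)\,dl.$$
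Let $\Delta\tau$ and $\Delta x$ be the increments over $[v,v+h]$. Then
$\ell(l,v+h)\le\ell(l,v)+l\,\Delta\tau$. With $N=n/y(v+h)$, this gives
\begin{align*}
\int_0^na(m,v+h)\,dm
&\le\int_0^{ne^{-h}}a(m,v)\,dm+\frac{N^2}{2}\Delta\tau-N\Delta x\\
&=\int_0^na(m,v)\,dm+hn\bigl(nP-p-a(n,v)\bigr)+o(h),
\end{align*}
uniformly in $n\in[0,\frac12]$. Apply this to a maximizer $n_h$ at time $v+h$.
Every limit point of $n_h$ as $h\searrow0$ is a maximizer at time $v$, and the
lemma follows.
\end{proof}

We will compare $a$ with a fixed curve made of two pieces. Set
$$p_0=\frac{k}{\sqrt\beta},\quad n_0=k\sqrt\beta,\quad
\mu=\left(1-\frac{k^2}{4}\right)^{-1/2},\quad p_1=k\mu,\quad P_1=1+p_1^2.$$
Thus $1/P<\beta$ exactly when $\abs p>p_0$. Also $p_1<p_0$, $\mu^2=1+p_1^2/4$ and
$p_1^2\le4/27$. For $0<n\le\frac12$, let $q=q(n)\in(0,1]$ be the solution of
$n=q/(1+q^2)$. Then $q(n_0)=p_0$ and $dq/dn\ge1$. Define
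$$L(n)=\mu^2n-p_1,\qquad H(n)=q-\frac{k^2}{n},\qquad \Gamma=\max\{L,H\},$$
with $\Gamma(0)=-p_1$. We have
\begin{equation}\label{HL}
H-L=q-p_1-\frac{(k-\mu n)^2}{n},\qquad
\frac{d}{dn}(H-L)\ge1+\frac{k^2}{n^2}-\mu^2>0,
\end{equation}
and $H(n_0)=0>L(n_0)$. So there is $n_1\in(0,n_0)$ such that $\Gamma=L$ on
$[0,n_1]$ and $\Gamma=H$ on $[n_1,\frac12]$. By \eqref{HL}, $q\ge p_1$ on the
second interval.

In the next lemma $p$ is a free variable, and $P=1+p^2$. Let
$$S_\Gamma(n,p)=k^2-\frac{p^2}{P}+n\bigl(p+\Gamma(n)-nP\bigr),$$
and define $S_H$ in the same way with $H$ in place of $\Gamma$.

\begin{lem}\label{algebra}
Let $0\le n\le\frac12$.
\begin{enumerate}
\item[(a)] If $n>0$ and $0\le p\le q(n)$, then $S_H(n,p)\ge0$.
\item[(b)] We have $S_\Gamma(n,p)\ge0$ if $n<n_1$ and $\Gamma(n)\le p\le p_1$, and
also if $n\ge n_1$ and $\Gamma(n)\le p\le q(n)$.
\item[(c)] If $0\le p\le p_1$, then $S_\Gamma(n,p)\ge p(p_1-p)/P_1$.
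\end{enumerate}
\end{lem}

\begin{proof}
The second derivative in $p$ of either function is $-2(1-3p^2)/P^3-2n^2$. This
is negative for $\abs p\le p_1$. For $0\le p\le q$ we have $n\ge p/P$, so it is
at most $-2(1-p^2)^2/P^3$. Thus both functions are concave on the intervals in
question, and for (a) and (b) we only need to check endpoints.

Part (a) follows from
\begin{equation}\label{ends}
S_H(n,q)=0,\qquad S_H(n,0)=\frac{q^4}{(1+q^2)^2}.
\end{equation}
It gives (b) when $\Gamma(n)\ge0$. Now consider the left endpoint
$p=\Gamma(n)<0$, where
$$S_\Gamma=k^2-\frac{(nP-p)^2}{P}.$$
Write $r=\sqrt P$. We need $nP-p\le kr$. Since $L(n)\le p$, we have
$\mu^2n\le p+k\mu$, and so
$$\mu^2(nP-p-kr)\le\mu r\,(r-\mu)\left(k+\frac p\mu+\frac pr\right).$$
As $\abs p$ grows, $r-\mu$ increases and the last factor decreases. Both vanish
at $p=-k\mu/2$, so their product is never positive. This settles the left
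endpoint. The right endpoint for $n\ge n_1$ is covered by \eqref{ends}. For
$n\le n_1$, the function $S_\Gamma(n,p_1)$ is a quadratic in $n$ with leading
coefficient $\mu^2-P_1<0$. It is nonnegative at $n=0$ because $p_1<p_0$, and at
$n=n_1$ by (a). This proves (b).

For (c), we subtract the chord over $[0,p_1]$:
$$S_\Gamma(n,p)=\left(1-\frac p{p_1}\right)S_\Gamma(n,0)
+\frac p{p_1}S_\Gamma(n,p_1)
+p(p_1-p)\left(\frac{1-pp_1}{PP_1}+n^2\right).$$
By (a) and (b), $S_\Gamma(n,0)$ and $S_\Gamma(n,p_1)$ are nonnegative. Hence
$$S_\Gamma(n,p)\ge p(p_1-p)\left(\frac{1-p_1^2}{P_1^2}+J(n)\right),\qquad
J(n)=n^2+\frac{S_\Gamma(n,0)}{p_1^2}.$$
It suffices to show that $J\ge2p_1^2/P_1^2$. For $n\ge n_1$ this follows from
\eqref{ends} and $q\ge p_1$. For $n\le n_1$ we have
$J(n)=\frac54n^2-n/p_1+k^2/p_1^2$. This is decreasing on $[0,n_1]$, because
$n_1<p_1$ and $\frac52p_1^2<1$. So $J(n)\ge J(n_1)$.
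\end{proof}

Now define
$$E(v)=1-\int_0^v\left(\beta-\frac1P\right),\qquad\text{so that}\qquad
\dot E=k^2-\frac{p^2}{P}.$$
Our aim is to show that $E$ stays positive. Let $V$ and $U$ be the functions $M$
of Lemma \ref{envelope} for the two choices
$$\Phi_V(n)=\int_0^n\Gamma,\qquad
\Phi_U(n)=\int_0^{n_0}\Gamma+\int_{n_0}^nH.$$
Note that $\Phi_U(0)=\infty$ and $\Phi_U\ge\Phi_V$, so $U\le V$. The function $V$
will bound $E$ from below regardless of the sign of $p$. The point of the next
lemma is that we gain a little whenever $p$ climbs from 0 to $p_1$.

\begin{lem}\label{gain}
Suppose that $E>0$ on $[0,v]$ and $p(v)\ge p_0$. Then $E(v)\ge U(v)+k^2/79$.
\end{lem}

\begin{proof}
If $n>0$ is a maximizer for $V$, then $a(n)\ge\Gamma(n)$, with equality unless
$n=\frac12$. So Lemma \ref{envelope} gives, for some maximizer $n\ge0$,
\begin{equation}\label{DV}
D^+(V-E)\le-S_\Gamma(n,p).
\end{equation}

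We first show that $V\le E$ on $[0,v]$. At time 0 we have $a\equiv0$, so
$V\le p_1/2<E$. Consider a time when $V>0$. Then $n>0$, and
$p\ge a(n)\ge\Gamma(n)$. If $n_1\le n<\frac12$, then \eqref{abounds} gives
$p\le a(n)+k^2/n=q(n)$. If $n=\frac12$, then $p\le2k<q(n)$ by Lemma
\ref{apriori}(a). If $n<n_1$, then $a(n)=L(n)$, and maximality forces the right
derivative of $a$ at $n$ to be at most $\mu^2$. Since $a$ is concave and
$n<k/\mu$, we get $a(k/\mu)\le L(k/\mu)=0$. Then \eqref{abounds} gives
$p\le k\mu=p_1$. In every case Lemma \ref{algebra}(b) shows that
$D^+(V-E)\le0$. As $E>0$, this holds whenever $V>E$, and therefore $V\le E$ on
$[0,v]$.

Let $v_0$ be the last zero of $p$ before $v$, and let $v_1$ be the first time
after $v_0$ at which $p=p_1$. On $[v_0,v_1]$, inequality \eqref{DV} and Lemma
\ref{algebra}(c) give $D^+(V-E)\le-Pp(p_1-p)/P_1^2$. To integrate this, fix
$0<u<p_1$. Choose $[w_1,w_2]\subset[v_0,v_1]$ on which $p$ runs from
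$(p_1-u)/2$ to $(p_1+u)/2$ while staying between these values. On this interval
$p(p_1-p)\ge(p_1^2-u^2)/4$. Since $x$ and $y$ are increasing there,
$$u\,y(w_2)\le(py)(w_2)-(py)(w_1)\le\xi(w_2)-\xi(w_1)
\le2k\,y(w_2)\left(2\int_{w_1}^{w_2}P\right)^{1/2}.$$
So $\int_{w_1}^{w_2}P\ge u^2/(8k^2)$. Integrating over the levels
$l=(p_1^2-u^2)/4$ of $p(p_1-p)$, we obtain
$$\int_{v_0}^{v_1}Pp(p_1-p)\ge\int_0^{p_1^2/4}\frac{p_1^2-4l}{8k^2}\,dl
=\frac{p_1^4}{64k^2}.$$
Consequently
$$(E-U)(v_1)\ge(E-V)(v_1)\ge\frac{p_1^4}{64k^2P_1^2}
=\frac{k^2}{64(1+\frac34k^2)^2}\ge\frac{k^2}{79}.$$

Finally, $p\ge0$ on $[v_1,v]$. A maximizer $n$ for $U$ is positive and satisfies
$a(n)\ge H(n)$, with equality unless $n=\frac12$. As before, $p\le q(n)$. So
$D^+(U-E)\le-S_H(n,p)\le0$ on $[v_1,v]$, by Lemma \ref{algebra}(a).
\end{proof}

Since $U$ may be negative, Lemma \ref{gain} does not yet keep $E$ positive. We
need a lower bound for $U$, and this is where $R$ enters.

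\begin{lem}\label{lower}
Suppose that $E>0$ on $[0,v]$ and $\abs{p(v)}\ge p_0$. If $\theta\ge0$ and
$e^\theta\ge\beta R(v)$, then at time $v$,
$$2E>\frac{k^2}{60}+\min\{\log(\beta P),\theta\}-k^2\theta.$$
\end{lem}

\begin{proof}
By symmetry we may assume that $p(v)\ge p_0$. Let $R_*=e^\theta/\beta$ and
$P_*=\min\{P,R_*\}$, and let $p_*=\sqrt{P_*-1}$. Then $p_0\le p_*\le p<1$. Put
$n=p_*/P_*$ and $\nu=k/\sqrt{R_*}$. We have $q(n)=p_*$, and $\nu\le n$ because
$p_*^2/P_*\ge k^2$. By \eqref{abounds}, $a(m)\ge p_*-2k\sqrt{R_*}+mR_*$ for
$m\le\nu$, and $a(m)\ge p_*-k^2/m$ for $m\ge\nu$. Hence
$$\int_0^na\ge np_*-\frac32k^2-k^2\log\frac n\nu.$$
An integration by parts gives
$$\int_{n_0}^nH=np_*-k^2-\frac12\log(\beta P_*)-k^2\log\frac{n}{n_0}.$$
Since $n_0/\nu=e^{\theta/2}$, subtracting shows that
\begin{equation}\label{Ulow}
U\ge-\frac{k^2}{2}-\int_0^{n_0}\Gamma+\frac12\log(\beta P_*)-\frac{k^2\theta}{2}.
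\end{equation}

Let $\delta=k-\mu n_0=k(1-\mu\sqrt\beta)$. Then $\int_0^{n_0}L=(\delta^2-k^2)/2$.
The function $H-L$ equals $\mu\delta$ at $n_0$, and by \eqref{HL} its slope is at
least 1 on $(0,n_0]$. So its positive part has integral at most
$\mu^2\delta^2/2$ over that interval. Using $\mu^2\le28/27$ and
$\mu^2\beta\ge8/9$, we get
$$\frac{k^2}{2}+\int_0^{n_0}\Gamma\le\frac{1+\mu^2}{2}\,\delta^2
\le\frac{55}{54}\left(1-\sqrt{8/9}\right)^2k^2\le\frac{k^2}{290}.$$
Now combine this with \eqref{Ulow} and Lemma \ref{gain}, and note that
$\frac1{79}-\frac1{290}>\frac1{120}$.
\end{proof}

\subsection*{Proofs of Theorems \ref{main} and \ref{deriv}}

\begin{proof}[Proof of Theorem \ref{deriv}]
We begin by establishing \eqref{goal}. In view of Corollary \ref{most}, it
remains to show that $E$ stays positive when $k^2\le\frac17$. We do this with a
barrier that depends on $R$.

Let $\theta_0=1/64$ and $\theta_1=\log(6/5)$. For
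$\theta\in[\theta_0,\theta_1]$, define $r=r(\theta)\in[0,1)$ by
$$\log\frac{\theta}{\theta_0}=\int_0^r\frac{7(1-u)}{7u^2-u+1}\,du.$$
This is possible because the integral from 0 to 1 equals
$$\frac{13}{\sqrt{27}}\arctan\sqrt{27}-\frac12\log7>2.48>
\log\frac{\theta_1}{\theta_0}.$$
The function $B(\theta)=\theta\,r(\theta)$ satisfies
$$B(\theta_0)=0,\qquad 0\le B<\theta,\qquad B'=\frac17+\frac{B}{\theta-B}.$$
We claim that
\begin{equation}\label{barrier}
\beta\bigl(1-e^{-B}\bigr)\le(B'-k^2)\bigl(1-e^{B-\theta}\bigr).
\end{equation}
Write $h=\theta-B$ and $\kappa=(1-e^{-B})/(1-e^{-h})$. We must show that
$k^2+\beta\kappa\le\frac17+B/h$. If $B\ge h$, then $\kappa\le B/h$ by concavity,
which suffices. If $B\le h$, then $\kappa\le1$, and so
$k^2+\beta\kappa\le\frac17+\frac67\kappa$. Since $h\le\frac27$, we have
$1-e^{-h}\ge\frac67h$, and thus $\frac67\kappa\le B/h$. This proves
\eqref{barrier}.

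Let
$$Z(\theta)=\frac{k^2}{60}+B(\theta)-k^2\theta,\qquad
\theta(v)=\max\{\theta_0,\log(\beta R(v))\}.$$
Lemma \ref{apriori}(c) shows that $\beta R\le6/5$, so $\theta(v)\le\theta_1$. The
function $Z$ is nondecreasing, with $0<Z(\theta_0)$ and $Z<1$. We will show that
$2E>Z(\theta(v))$ for all $v$. This is true at $v=0$. Suppose that $v$ is the
first time of equality. Then $E>0$ on $[0,v]$. Put $\omega=\log(\beta P(v))$ and
$\theta=\theta(v)$. We have
$$\omega<B(\theta).$$
Indeed, if $\abs p<p_0$ then $\omega<0$. Otherwise Lemma \ref{lower} gives
$\min\{\omega,\theta\}<B(\theta)$, and we know that $B(\theta)<\theta$.

If $\log(\beta R(v))<\theta_0$, then $\theta(\cdot)$ is constant near $v$, and
$\omega<B(\theta_0)=0$. Hence $\dot E=\beta(e^{-\omega}-1)>0$. In the other case,
$\dot R/R=-2(1-e^{\omega-\theta})<0$, so $\theta(\cdot)=\log(\beta R)$ just
before $v$. The left derivative of $2E-Z(\theta(\cdot))$ at $v$ is then
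$$-2\beta\bigl(1-e^{-\omega}\bigr)+2(B'-k^2)\bigl(1-e^{\omega-\theta}\bigr).$$
This expression is strictly decreasing in $\omega$, and it is nonnegative at
$\omega=B$ by \eqref{barrier}. So in both cases the left derivative is positive,
which is impossible at a first zero. Thus $E>0$, and \eqref{goal} holds for every
$\alpha$ named in the theorem.

By \eqref{flow} and \eqref{goal},
$$\abs{f_t'(\xi(0)+iy_0)}\le C\left(\frac{y}{y_0}\right)^{1-2\alpha},
\qquad y=\operatorname{Im}f_t(\xi(0)+iy_0).$$
If $\alpha\le\frac12$, we finish by noting that $y^2\le\tau\le5t$. If
$\alpha>\frac12$, then $k^2<\frac12$. In this case $R$ is bounded in terms of
$\sigma$ by Lemma \ref{apriori}(a), and we use $y^2=\tau/R\ge4t/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The slit exists by Theorem \ref{lind}, and the upper bound on $\alpha$ was proved
in \eqref{spiral}. The remaining argument is standard; compare \cite{JVL,SSV}.
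Let $F_t(y)=g_t^{-1}(\lambda(t)+iy)$. Apply Theorem \ref{deriv} to the reversal
of $\lambda$ on $[0,t]$ and integrate in $y$. This gives
\begin{equation}\label{tip}
y\abs{F_t'(y)}+\abs{F_t(y)-\gamma(t)}\le
C\sqrt t\left(\frac{y}{\sqrt t}\right)^{2\alpha},\qquad 0<y\le\sqrt t.
\end{equation}

For $s<t$, the point $w=g_s(F_t(y))$ is obtained by running \eqref{backward} from
$\lambda(t)+iy$ for time $t-s$. The real part of a solution always moves toward
the driving term, so it stays in the range of $\lambda$ on $[s,t]$. Also
$R\ge1$. Therefore
\begin{equation}\label{w}
\abs{\operatorname{Re}w-\lambda(s)}\le\sigma\sqrt{t-s},\qquad
y\le\operatorname{Im}w\le\sqrt{y^2+4(t-s)}.
\end{equation}

Suppose that $s\ge t/2$, and take $y=\sqrt{t-s}\le\sqrt s$. By \eqref{w}, the
hyperbolic distance from $w$ to $\lambda(s)+iy$ is bounded by an absolute
constant. The Koebe distortion theorem, applied to $g_s^{-1}$, gives
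$$\abs{F_t(y)-F_s(y)}\le Cy\abs{F_s'(y)}.$$
Now \eqref{holder} follows from \eqref{tip}, used at the times $s$ and $t$.

Finally, taking $s=0$ and letting $y\searrow0$ in \eqref{w} shows that
$\abs{\gamma(t)-\lambda(0)}\le(\sigma+2)\sqrt t$ for every $t$. This gives
\eqref{holder} when $s<t/2$.
\end{proof}

\end{document}
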